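\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
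\newcommand{\rot}{\mathsf{j}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nh}{\mathrm{nh}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rank}{rank}

\title{Hamiltonization by gauge transformations:\\ singular reduction and necessary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies which nonholonomic systems with symmetries can be hamiltonized by a gauge transformation. Balseiro and Yapu showed that, for a free action satisfying the dimension assumption, a full set of invariant horizontal gauge momenta yields a twisted Poisson reduced bracket. We extend this theorem to all proper actions, replace the dimension assumption by an involutivity condition, and prove a converse. For any number of gauge momenta we find, under the dimension assumption, the exact obstruction to a gauge transformation that is smooth at the singular orbits. For free actions we give necessary and sufficient conditions for obtaining a twisted Poisson, conformally Poisson or Poisson bracket, without assuming any first integral. Two examples show that the results on non-free actions are sharp.
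\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system come from a bracket that violates the Jacobi identity \cite{SM}. In the presence of symmetries one may hope that the reduced equations come from a better bracket: a Poisson bracket, a positive multiple of one, or a twisted Poisson bracket \cite{SW}. This is the {\it hamiltonization} problem. A systematic approach, introduced in \cite{GN,BGN}, is to change the nonholonomic bracket by a {\it dynamical gauge transformation} before reducing. Our aim is to determine when this method succeeds, and to carry it across the orbits where the action is not free.

\medskip
\noindent{\bf Gauge momenta and hamiltonization.}
Let $D\subset TQ$ be the constraint distribution, $\M\subset T^*Q$ the constraint manifold and $G$ a group of symmetries. Denote by $V$ the tangent spaces to the orbits, by $S$ the intersection $D\cap V$, and by $\g_S$ the bundle of elements of $\g$ whose generators lie in $S$. {\it Horizontal gauge momenta} \cite{BGM} are the first integrals generated by sections of $\g_S$.

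Garc\'ia-Naranjo and Montaldi \cite{GNM} used a 3-form on $Q$ to turn invariant gauge momenta into Casimirs of a reduced bracket. Balseiro and Yapu \cite{BY} proved that the reduced bracket can be made twisted Poisson, with leaves given by the level sets of the momenta, under three hypotheses: the action is free, the {\it dimension assumption} $TQ=D+V$ holds, and there are $\rank(\g_S)$ independent invariant gauge momenta. In the same setting, conditions for the existence of the momenta were given in \cite{BS}, and the leaves were obtained by momentum map reduction in \cite{BGTZ,BMT}. Gyroscopic terms are treated in \cite{GMMP}.

These are sufficient conditions, and they concern free actions. Yet the action is not free in the central examples, namely a solid of revolution on a plane and a ball on a surface of revolution. There the smoothness of the gauge transformation at the singular orbits was read off from explicit formulas \cite{Bal17,GNM,BY}. For general non-free actions, the smooth extension of the 3-form is an assumption in \cite{GNM}.

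\medskip
\noindent{\bf Main results.}
We assume that the action is proper and that $D+V$ has constant rank, which just means that $\g_S$ is a vector bundle.

Our main result is Theorem \ref{T:Main}. Suppose that $\g_S$ is locally spanned by equivariant generators of gauge momenta. Then the gauge transformation can be chosen smooth on all of $\M$, whatever the isotropy groups are. If $D+V$ is involutive, the reduced bracket is twisted Poisson on {\it every} stratum of $\M/G$. Conversely, when the action is free on a dense set, these two conditions are {\it necessary} for a twisted Poisson bracket whose leaves have the smallest possible dimension, as they do in \cite{BY}. The key step is a division lemma for forms, whose case of degree zero is essentially due to Ginzburg, Guillemin and Karshon \cite{GGK}.

For an arbitrary number of gauge momenta, the extension assumed in \cite{GNM} can fail. Under the dimension assumption, Theorem \ref{T:Partial} shows that there is exactly one obstruction: a generator whose value at $q$ lies in the isotropy algebra must act trivially on $S_q$.

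For free actions we drop all assumptions on first integrals and on the dimension of the leaves. Theorem \ref{T:Free} shows that a twisted Poisson bracket can be obtained if and only if $D+V$ is involutive and the momentum equation of \cite{BKMM} has Euler--Poincar\'e form, in the sense of Definition \ref{D:Lie}. It also characterizes the conformally Poisson and Poisson cases. Earlier criteria \cite{Bal14,FMB,GNMa} test one given bracket; here all gauge transformations are considered at once.

It is natural to ask whether this last criterion, imposed where the action is free, always yields a gauge transformation that is smooth on $\M$. We show that it does not, by an example with isotropy group $Sp(1)$.

As in \cite{BS}, our gauge transformations are given by semi-basic 2-forms, with arbitrary dependence on the momenta. All necessity statements refer to this class; they do not exclude hamiltonization by other means.

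\medskip
\noindent{\bf Outline of the paper.}
Section \ref{S:Setup} fixes the geometric framework. Section \ref{S:Free} treats free actions. In Section \ref{S:Proper} we state and prove the theorems on proper actions. Section \ref{S:Examples} contains the examples.

\section{Nonholonomic systems with proper symmetries}\label{S:Setup}

\subsection{The nonholonomic bracket and its gauge transformations}

Let $Q$ be a connected manifold with a kinetic energy metric $\kappa$, a potential and a constant rank distribution $D$. Let $\tau:\M=\kappa^\flat(D)\to Q$ be the constraint manifold and $\Ham$ the energy on $\M$. We always denote by $v\in D$ the velocity corresponding to $m\in\M$. A vector field $X$ on $Q$ defines the function $p_X(m)=\kappa(v,X)$.

Let $\Omega$ be the pull-back to $\M$ of the canonical 2-form and let $\cC=(T\tau)^{-1}(D)$. For any 2-form $B$ on $\M$ that is semi-basic with respect to $\tau$, the restriction $(\Omega+B)|_\cC$ is nondegenerate \cite{BGN}. We define $X_f^B\in\Gamma(\cC)$ and a bracket by
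$$
\ii_{X_f^B}(\Omega+B)|_\cC=df|_\cC,\qquad \{g,f\}_B=X_f^B(g).
$$
Only $B|_\cC$ matters, so we regard $B_m$ as a 2-form on $D_{\tau(m)}$. For $f,g\in C^\infty(Q)$ and $X,Y\in\Gamma(D)$ we have
\begin{equation}\label{E:bracket}
\{f,g\}_B=0,\qquad \{f,p_X\}_B=X(f),\qquad \{p_X,p_Y\}_B=-p_{[X,Y]}-B(X,Y).
\end{equation}
The nonholonomic bracket corresponds to $B=0$, and the dynamics is $X_\nh=X^0_\Ham$.

Let a connected Lie group $G$ act properly on $Q$, preserving $\kappa$, $D$ and the potential.

\begin{definition}\cite{BGN,BS}
A {\it dynamical gauge transformation} is a $G$-invariant semi-basic 2-form $B$ on $\M$ with $B_m(v,\cdot)=0$ for all $m\in\M$. In this case $X_\Ham^B=X_\nh$.
\end{definition}

By a {\it 3-form} $\Lambda$ we mean a section of $\bigwedge^3D^*$. Following \cite{GNM}, an invariant 3-form defines the dynamical gauge transformation $B^\Lambda_m=\Lambda(\cdot,\cdot,v)$.

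Conversely, let $B$ be any dynamical gauge transformation. Then $B_{tm}(v,\cdot)=0$ for all $t$. Evaluating and differentiating at $t=0$, we see that $B$ vanishes on the zero section and that
\begin{equation}\label{E:linearpart}
\lim_{t\to0}t^{-1}B_{tm}=B^\Lambda_m
\end{equation}
for an invariant 3-form $\Lambda$. We call $\Lambda$ the {\it linear part} of $B$.

An almost Poisson bracket is {\it twisted Poisson} if there is a closed 3-form $\psi$ such that the cyclic sum of $\{f,\{g,h\}\}$ equals $\psi(X_f,X_g,X_h)$. A gauge transformation by a 2-form $b$ changes $\psi$ by $\pm db$, the sign depending on conventions \cite{SW}. A bracket is {\it conformally Poisson} if its product with some positive function is Poisson.

\subsection{Isotropy and reduction}\label{S:Red}

For $q\in Q$, let $G_q$ be the (compact) isotropy group and $\g_q$ its Lie algebra. We set
$$
V_q=T_q(G\cdot q),\quad S_q=D_q\cap V_q,\quad H_q=D_q\cap S_q^\perp,\quad (\g_S)_q=\{\xi\in\g:\xi_Q(q)\in D_q\}.
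$$
Note that $\g_q\subset(\g_S)_q$. {\it Throughout the paper, $D+V$ has constant rank.} Equivalently, $\g_S$ is a subbundle of $Q\times\g$. We write
$$
l=\rank(\g_S),\qquad r=\rank(D)-l,
$$
and we denote by $Q_\reg$ the open set where the action is free.

The isotropy representation $u\mapsto\xi\cdot u$ of $\xi\in\g_q$ on $T_qQ$ is skew-symmetric and preserves $D_q$, $V_q$, $S_q$ and $H_q$. It satisfies $\xi\cdot\zeta_Q(q)=[\xi,\zeta]_Q(q)$ for $\zeta\in\g$. For a $\g$-valued function $\eta$ we write $\eta_Q$ and $\eta_\M$ for the pointwise generators. If $\xi=\eta(q)\in\g_q$, then $\eta_Q$ vanishes at $q$, and its derivative there is
\begin{equation}\label{E:dZ}
d(\eta_Q)(u)=\xi\cdot u+(d\eta(u))_Q(q).
\end{equation}

We use the slice theorem and its standard consequences, see \cite[Ch.~2]{OR}. The exponential map identifies a small ball in $V_q^\perp$ with a {\it slice} $\Sigma$ through $q$. The group $G_q$ acts linearly on $\Sigma$, and $G\times_{G_q}\Sigma$ is a neighbourhood of the orbit.

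For $m\in\M$, let $\M_m$ be the component through $m$ of the set of points with isotropy group $G_m$. Let $\V$ denote the tangent spaces to the orbits in $\M$. Then $\M_m$ is a submanifold with tangent bundle $(T\M)^{G_m}$. The projection $\rho:\M\to\M/G$ restricts to a submersion of $\M_m$ onto a {\it stratum} of $\M/G$, with vertical bundle $\V^{G_m}$. At each point of $\M_m$, the differentials of the invariant functions fill the fixed part $(\V^\circ)^{G_m}$ of the annihilator of $\V$.

A dynamical gauge transformation $B$ induces a bracket $\{\cdot,\cdot\}^B_\red$ on $C^\infty(\M/G):=C^\infty(\M)^G$, which describes the reduced dynamics. Since invariant vector fields are tangent to each $\M_m$, this bracket restricts to a bivector field $\pi^B_\red$ on each stratum.

\subsection{Horizontal gauge momenta and 3-forms}

For a local section $\eta$ of $\g_S$, we define the function $J_\eta=p_{\eta_Q}$ and the bilinear form
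$$
E_\eta(u,w)=\kappa\big((d\eta(u))_Q,w\big),\qquad u,w\in D.
$$
If $J_\eta$ is a first integral of $X_\nh$, it is a {\it horizontal gauge momentum} and $\eta$ is a {\it horizontal gauge symmetry}. We omit the word ``horizontal'' from now on.

We call $\eta$ {\it equivariant} if $d\eta(\zeta_Q)=[\zeta,\eta]$ for all $\zeta\in\g$. Then $[\zeta_Q,\eta_Q]=0$ and $\zeta_\M(J_\eta)=0$. When $Q_\reg$ is dense, a global section $\eta$ is equivariant if and only if $J_\eta$ is $G$-invariant.

The next lemma is a coordinate-free form of computations in \cite{BKMM,GNM,BY}.

\begin{lemma}\label{L:E}
A local section $\eta$ of $\g_S$ satisfies $X_\nh(J_\eta)=E_\eta(v,v)$. Hence it is a gauge symmetry if and only if $E_\eta$ is skew-symmetric. For $B=B^\Lambda$ we have $X^B_{J_\eta}=\eta_\M$ if and only if
\begin{equation}\label{E:key}
\ii_{\eta_Q}\Lambda=E_\eta .
\end{equation}
\end{lemma}

\begin{proof}
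For any semi-basic $B$, both $X^B_{J_\eta}$ and $\eta_\M$ project to $\eta_Q$. Write $\eta=\eta^a\chi_a$ in a basis of $\g$ and let $X\in\Gamma(D)$. Then
$$
\eta_\M(p_X)=\eta^ap_{[(\chi_a)_Q,X]},\qquad [\eta_Q,X]=\eta^a[(\chi_a)_Q,X]-(d\eta(X))_Q .
$$
By \eqref{E:bracket} we get $(X^B_{J_\eta}-\eta_\M)(p_X)=B(\eta_Q,X)-E_\eta(X,v)$, which proves the last assertion. Taking $B=0$ and using $\eta_\M(\Ham)=0$, we obtain $X_\nh(J_\eta)=-X^0_{J_\eta}(\Ham)=E_\eta(v,v)$.
\end{proof}

\section{Hamiltonization and the momentum equation}\label{S:Free}

In this section the action is free.

\subsection{The momentum equation}

Consider the vector bundle $A=D/G$ over $N=Q/G$, whose sections are the invariant sections of $D$. Then $\M/G=A^*$. The natural map $a:A\to TN$ has kernel $K=S/G$, and its image $F$ has rank $r$. Note that $F$ is involutive if and only if $D+V$ is.

We write $A=H\oplus K$ with $H=K^\perp$, and we identify $H$ with $F$. The letters $h,h'$ denote sections of $H$, the letters $k,k'$ sections of $K$, and $X,Y$ sections of $A$. Using the Lie bracket of vector fields on $Q$, we define
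\begin{equation}\label{E:data}
\begin{gathered}
\alpha(k,h)=\kappa([h,k],h),\qquad \gamma(k,k')=\kappa([k',k],k'),\\
\kappa(\nabla_hk,k')=\kappa([h,k],k')+\kappa([k',k],h).
\end{gathered}
\end{equation}
Sections of $K$ annihilate invariant functions and are orthogonal to $H$. Hence $\alpha$ and $\gamma$ are tensors, and $\nabla$ is a connection on $K$ along $F$.

For $k=\eta_Q$ we have $E_\eta(X,Y)=\kappa([X,k],Y)$. If we write the velocity as $v=h+w$ with $h\in H$ and $w\in K$, Lemma \ref{L:E} becomes the momentum equation (cf.\ \cite{BKMM,BS})
\begin{equation}\label{E:mom}
X_\nh(p_k)=\alpha(k,h)+\kappa(\nabla_hk,w)+\gamma(k,w).
\end{equation}
When $\alpha=0$, we also define $\Theta_0\in\Gamma(\bigwedge^2H^*\otimes K)$ by
$$
\kappa(\Theta_0(h,h'),k)=\kappa([h,h'],k)+\kappa([h,k],h').
$$
When $F$ is involutive, $[h,h']_H$ denotes the section of $H$ that projects to $[ah,ah']$.

\begin{definition}\label{D:Lie}
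Let $F$ be involutive and let $\nabla'$ be a connection on $K$ along $F$. A {\it Lie structure} for $\nabla'$ consists of a smooth fibrewise Lie bracket $[\cdot,\cdot]_K$ on $K$ and a form $\Theta\in\Gamma(\bigwedge^2H^*\otimes K)$ such that
\begin{enumerate}
\item[(L1)] $\kappa([k',k]_K,k')=\gamma(k,k')$;
\item[(L2)] $[\cdot,\cdot]_K$ is parallel for $\nabla'$;
\item[(L3)] the curvature of $\nabla'$ is $[\Theta,\cdot\,]_K$, and $d^{\nabla'}\Theta=0$.
\end{enumerate}
The momentum equation has {\it Euler--Poincar\'e form} if $\alpha=0$ and $\nabla$ admits a Lie structure.
\end{definition}

In that case \eqref{E:mom} reads $\nabla\mu/dt=\mathrm{ad}^*_w\mu$ for $\mu=m|_K$. Conditions (L2) and (L3) are the classical ones for extensions of Lie algebroids \cite{Mac}. Namely, consider the bracket
\begin{equation}\label{E:ext}
[h+k,h'+k']'=[h,h']_H+\Theta(h,h')+\nabla'_hk'-\nabla'_{h'}k+[k,k']_K .
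\end{equation}
Its Jacobi identity, evaluated with three, two, one and no arguments in $K$, amounts to the Jacobi identity of $[\cdot,\cdot]_K$, to (L2), and to the two parts of (L3), respectively.

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{T:Free}
Consider a nonholonomic system with a free and proper $G$-symmetry such that $D+V$ has constant rank.
\begin{enumerate}
\item[$(i)$] There is a dynamical gauge transformation $B$ with $\pi^B_\red$ twisted Poisson if and only if $D+V$ is involutive and the momentum equation has Euler--Poincar\'e form. In this case $B$ can be chosen so that $\pi^B_\red$ is a gauge transformation of a linear Poisson structure on $A^*$.
\item[$(ii)$] There is a dynamical gauge transformation $B$ with $\pi^B_\red$ conformally Poisson if and only if $D+V$ is involutive, $\alpha=0$, and there is $\varphi\in C^\infty(N)$ such that $\nabla-d\varphi$ admits a Lie structure with $\Theta=\Theta_0$ and
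\begin{equation}\label{E:phi}
\kappa([h,h']-[h,h']_H,h)=h(\varphi)\,\kappa(h',h)-h'(\varphi)\,\kappa(h,h)\qquad\mbox{for all }h,h'.
\end{equation}
The conformal factor can then be taken to be $e^\varphi$.
\item[$(iii)$] There is a dynamical gauge transformation $B$ with $\pi^B_\red$ Poisson if and only if the conditions in $(ii)$ hold with $\varphi=0$.
\end{enumerate}
\end{theorem}

The proof has two steps. We first use a scaling argument to pass to brackets that are linear in the momenta. We then determine the 3-forms for which $K$ is an ideal.

For an invariant 3-form $\Lambda$ we write $\pi^\Lambda=\pi_\red^{B^\Lambda}$. By \eqref{E:bracket}, this bivector satisfies $\{p_X,p_Y\}=-p_{[X,Y]_\Lambda}$, where the bracket $[\cdot,\cdot]_\Lambda$ on $\Gamma(A)$ is defined by
\begin{equation}\label{E:LambdaBracket}
\kappa([X,Y]_\Lambda,u)=\kappa([X,Y],u)+\Lambda(X,Y,u),\qquad u\in A.
\end{equation}
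Recall that skew brackets on $\Gamma(A)$ satisfying the Leibniz rule with anchor $a$ correspond in this way to linear bivector fields on $A^*$. The bivector is Poisson exactly when the bracket satisfies the Jacobi identity, and then $a$ preserves brackets \cite{LMM,Mac}.

\begin{proposition}\label{P:linear}
Let $B$ be a dynamical gauge transformation with linear part $\Lambda$.
\begin{enumerate}
\item[$(i)$] If $\pi^B_\red$ is twisted Poisson, there is an $A$-valued 2-form $\beta$ on $N$ such that $[X,Y]_\Lambda+\beta(aX,aY)$ satisfies the Jacobi identity. Conversely, if such a $\beta$ exists, then $\pi^\Lambda$ is a gauge transformation of a linear Poisson structure.
\item[$(ii)$] Suppose that $f\pi^B_\red$ is Poisson, with $f>0$, and let $e^\varphi$ be the restriction of $f$ to the zero section. Then
$$
[X,Y]^\varphi_\Lambda:=[X,Y]_\Lambda-X(\varphi)Y+Y(\varphi)X
$$
satisfies the Jacobi identity. Conversely, if this bracket satisfies the Jacobi identity, then $e^\varphi\pi^\Lambda$ is Poisson.
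\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_t$ be multiplication by $t$ on $A^*$, and set $\pi_t=t\,\delta_t^*\pi^B_\red$ for $t>0$. This bivector is given by \eqref{E:bracket} with $B_m$ replaced by $t^{-1}B_{tm}$. By \eqref{E:linearpart} the family extends smoothly to $t=0$, with $\pi_0=\pi^\Lambda$.

$(i)$ Suppose that $\pi^B_\red$ is twisted by $\psi$, and let $\psi_t=\delta_t^*\psi$ for $t\ge0$. For $t>0$, the bivector $\pi_t$ is twisted by $t^{-1}\psi_t$. Multiplying this identity by $t$ and letting $t\to0$, we see that $\psi_0$ vanishes on triples of hamiltonian vector fields of $\pi_0$. Now $\psi_0$ is pulled back from $N$, and the projections to $N$ of the hamiltonian vector fields of $\pi_t$ do not depend on $t$. So $\pi_t$ is also twisted by $t^{-1}(\psi_t-\psi_0)$.

In the limit, $\pi^\Lambda$ is twisted by the closed form $\dot\psi=\frac{d}{dt}|_{t=0}\psi_t$, which satisfies $\delta_s^*\dot\psi=s\dot\psi$. Therefore $\dot\psi=db$, where $b$ is the contraction of $\dot\psi$ with the Euler vector field. The 2-form $b$ is homogeneous of degree one and vanishes at the points of the zero section. Thus $b_m=\langle m,\beta\rangle$ for an $A$-valued 2-form $\beta$ on $N$.

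As $b$ is semi-basic, the gauge transformations of $\pi^\Lambda$ by $\pm b$ are defined. They are the linear bivectors of the brackets $[X,Y]_\Lambda\pm\beta(aX,aY)$, and one of the two is Poisson. The converse follows by undoing this gauge transformation.

$(ii)$ The bivectors $(f\circ\delta_t)\pi_t$ are Poisson, and hence so is their limit $e^\varphi\pi^\Lambda$. For this last bivector, the functions $\tilde p_X=e^{-\varphi}p_X$ satisfy $\{g,\tilde p_X\}=X(g)$ for $g\in C^\infty(N)$, and $\{\tilde p_X,\tilde p_Y\}=-\tilde p_{[X,Y]^\varphi_\Lambda}$. So $e^\varphi\pi^\Lambda$ is Poisson if and only if $[\cdot,\cdot]^\varphi_\Lambda$ satisfies the Jacobi identity.
\end{proof}

We say that an invariant 3-form $\Lambda$ is {\it adapted} if $[X,k]_\Lambda\in\Gamma(K)$ for all $X$ and $k$.

\begin{lemma}\label{L:adapted}
Adapted 3-forms exist if and only if $\alpha=0$. In that case their components in $\bigwedge^3K^*$ and $\bigwedge^3H^*$ are arbitrary, and their other components are uniquely determined. Moreover, for adapted $\Lambda$:
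\begin{enumerate}
\item[$(i)$] $[h,k]_\Lambda=\nabla_hk$, and the $K$-component of $[h,h']_\Lambda$ is $\Theta_0(h,h')$.
\item[$(ii)$] As $\Lambda|_K$ varies, $[k,k']_\Lambda$ runs through all fibrewise skew brackets on $K$ satisfying \textup{(L1)}.
\item[$(iii)$] As $\Lambda|_H$ varies, the $H$-component of $[h,h']_\Lambda$ runs through all skew brackets $c$ on $\Gamma(H)$ with anchor $a$ such that $\kappa(c(h,h'),h)=\kappa([h,h'],h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:LambdaBracket}, $\Lambda$ is adapted if and only if
$$
\Lambda(k',k,h)=-\kappa([k',k],h)\qquad\mbox{and}\qquad\Lambda(h,k,h')=-\kappa([h,k],h').
$$
These equations prescribe the two mixed components of $\Lambda$. The first is always compatible with skew-symmetry, and the second is compatible exactly when $\alpha=0$. Substituting them in \eqref{E:LambdaBracket} gives $(i)$. Items $(ii)$ and $(iii)$ hold because a tensor $T(x,y,z)$ that is skew in $x,y$ is alternating if and only if $T(x,y,x)=0$ for all $x,y$.
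\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Free}]
$(i)$ Let $\pi^B_\red$ be twisted Poisson, and let $[\cdot,\cdot]'$ be the Lie bracket given by Proposition \ref{P:linear}$(i)$. Since $a$ preserves this bracket, $F$ is involutive, $K$ is an ideal, and the $H$-component of $[h,h']'$ is $[h,h']_H$. As $[X,k]'=[X,k]_\Lambda$, the form $\Lambda$ is adapted. By Lemma \ref{L:adapted}, $\alpha=0$, and $[\cdot,\cdot]'$ has the form \eqref{E:ext} with $\nabla'=\nabla$ and $[k,k']_K=[k,k']_\Lambda$. This gives a Lie structure for $\nabla$.

Conversely, given a Lie structure, we choose an adapted $\Lambda$ with $[k,k']_\Lambda=[k,k']_K$. The difference between \eqref{E:ext} and $[\cdot,\cdot]_\Lambda$ is a tensor that vanishes when one argument lies in $K$. It is therefore of the form $\beta(aX,aY)$, and Proposition \ref{P:linear}$(i)$ applies.

$(ii)$ and $(iii)$ By Proposition \ref{P:linear}$(ii)$, it suffices to decide, for a given $\varphi$, when some $[\cdot,\cdot]^\varphi_\Lambda$ satisfies the Jacobi identity. As before, $F$ must be involutive, $\Lambda$ must be adapted, and the $H$-component of $[h,h']^\varphi_\Lambda$ must be $[h,h']_H$. By Lemma \ref{L:adapted}$(iii)$, the last requirement can be met exactly when \eqref{E:phi} holds. Then $[\cdot,\cdot]^\varphi_\Lambda$ has the form \eqref{E:ext} with $\nabla'=\nabla-d\varphi$ and $\Theta=\Theta_0$, and we conclude by Lemma \ref{L:adapted}$(ii)$.
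\end{proof}

\begin{corollary}\label{C:minimal}
For every dynamical gauge transformation $B$, the rank of $\pi^B_\red$ is at least $2r$ at every point. If $\pi^B_\red$ is twisted Poisson of constant rank $2r$, then $\nabla$ is flat and the linear part of $B$ satisfies
$$
[h,k]_\Lambda=\nabla_hk,\qquad [k,k']_\Lambda=0 .
$$
\end{corollary}

\begin{proof}
Take local frames $h_i$ of $H$ and $k_j$ of $K$, and write a covector as $\nu+s^idp_{h_i}+t^jdp_{k_j}$ with $\nu\in T^*N$. By \eqref{E:bracket}, it lies in the kernel of $\pi^B_\red$ if and only if $s=0$, the vector $t$ is in the kernel of the matrix $(\{p_{k_i},p_{k_j}\}_B)$, and $\nu|_F$ takes a value determined by $t$. So the rank of $\pi^B_\red$ is $2r$ plus the rank of this matrix.

If the matrix vanishes identically, so does its linear part, that is, $[k,k']_\Lambda=0$. The remaining claims follow from the proof of Theorem \ref{T:Free}$(i)$ and from (L3).
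\end{proof}

\begin{remark}\label{R:special}
\begin{enumerate}
\item[$(i)$] Under the hypotheses of \cite{BY}, equation \eqref{E:mom} shows that $\alpha=\gamma=0$ and that $K$ has a parallel frame. This is the case of the Lie structure $[\cdot,\cdot]_K=0$, $\Theta=0$.
\item[$(ii)$] For Chaplygin systems $K=0$, and only \eqref{E:phi} remains in Theorem \ref{T:Free}$(ii)$. It is the $\phi$-simplicity condition of \cite{GNMa}, taken modulo 3-forms.
\end{enumerate}
\end{remark}

\section{Gauge momenta for proper actions}\label{S:Proper}

\subsection{Statement of the results}

We now allow arbitrary isotropy groups.

\begin{theorem}\label{T:Main}
Consider a nonholonomic system with a proper $G$-symmetry such that $D+V$ has constant rank, and the conditions
\begin{enumerate}
\item[\textup{(A)}] near every point of $Q$, the bundle $\g_S$ has a frame $\eta_1,\dots,\eta_l$ of equivariant gauge symmetries;
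\item[\textup{(B)}] $D+V$ is involutive.
\end{enumerate}
Then the following holds.
\begin{enumerate}
\item[$(i)$] Under \textup{(A)}, there is a dynamical gauge transformation $B=B^\Lambda$, smooth on all of $\M$, such that $X^B_{J_\eta}=\eta_\M$ for every local equivariant gauge symmetry $\eta$.
\item[$(ii)$] Under \textup{(A)} and \textup{(B)}, on each stratum of $\M/G$ the resulting bivector $\pi^B_\red$ has constant rank and is twisted Poisson by an exact 3-form. If $D+V=TQ$ and the frame is global, its leaves are the connected components of the common level sets of $J_{\eta_1},\dots,J_{\eta_l}$ in the stratum.
\item[$(iii)$] Suppose that $Q_\reg$ is dense. There is a dynamical gauge transformation on $\M$ whose reduced bracket over $Q_\reg/G$ is twisted Poisson of constant rank $2r$ if and only if \textup{(A)} and \textup{(B)} hold.
\end{enumerate}
\end{theorem}

Under the dimension assumption, (B) is automatic and $r=\dim(Q_\reg/G)$ in $(iii)$. With fewer gauge momenta, an obstruction appears.

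\begin{theorem}\label{T:Partial}
Consider a nonholonomic system with a proper $G$-symmetry satisfying $D+V=TQ$. Let $\fa$ be any finite dimensional vector space of global equivariant gauge symmetries. The following are equivalent:
\begin{enumerate}
\item[$(i)$] There is a dynamical gauge transformation $B$ on $\M$ with $X^B_{J_\eta}=\eta_\M$ for all $\eta\in\fa$.
\item[$(ii)$] For all $q\in Q$ and $\eta\in\fa$ with $\eta(q)\in\g_q$, the element $\eta(q)$ acts trivially on $S_q$.
\end{enumerate}
In this case one can take $B=B^\Lambda$. If $Q_\reg$ is dense, these conditions are also equivalent to:
\begin{enumerate}
\item[$(iii)$] There is a dynamical gauge transformation $B$ on $\M$ such that $J_\eta$ is a Casimir of $\{\cdot,\cdot\}^B_\red$ for all $\eta\in\fa$.
\end{enumerate}
\end{theorem}

By Lemma \ref{L:E}, the main task is to solve \eqref{E:key} smoothly near points where the vector fields $\eta_Q$ become dependent. We first solve a linear model (Lemma \ref{L:Division}). We then bring the equation to this model along a slice (Proposition \ref{P:Extension}). Finally, we derive the hypotheses needed for this from the conservation laws (Lemmas \ref{L:Pointwise} and \ref{L:Killing}).

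\subsection{A division lemma}

Let $W_0,\dots,W_n$ be Euclidean spaces. Let $\Sigma$ be a product of open balls around their origins, with points $z=(z_0,\dots,z_n)$. Consider a vector space
$$
L=W_1\oplus\dots\oplus W_n\oplus\R^s\oplus L_0 .
$$
We define maps $y_j:\Sigma\to L$ as follows: $y_j(z)=z_j$ for $1\le j\le n$, and $y_{n+1},\dots,y_{n+s}$ are the constant maps given by the standard basis of $\R^s$. Given a finite dimensional vector space $\fa$ and $\lambda_1,\dots,\lambda_{n+s}\in\fa^*$, we set
$$
Y_\xi=\sum_{j=1}^{n+s}\lambda_j(\xi)\,y_j,\qquad \xi\in\fa .
$$

\begin{lemma}\label{L:Division}
Let $p\geq0$, and let $\omega_\xi:\Sigma\to\bigwedge^pL^*$ be smooth maps depending linearly on $\xi\in\fa$. Suppose that $\ii_{Y_\xi}\omega_\xi=0$, and that $\omega_\xi(z)=0$ whenever $Y_\xi(z)=0$. Then there is a smooth map $\Lambda:\Sigma\to\bigwedge^{p+1}L^*$ with $\ii_{Y_\xi}\Lambda=\omega_\xi$ for all $\xi$.
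\end{lemma}

For $p=0$ this is essentially \cite[Thm.~4.3 and Prop.~6.1]{GGK}. We need $p=0$ and $p=2$, and we give a direct proof for all $p$.

\begin{proof}
We work in $\mathcal F=C^\infty(\Sigma,\bigwedge L^*)$ and write $\ii_j=\ii_{y_j}$. For $1\le j\le n$, let $d_j$ be the partial exterior derivative in $z_j$, where $W_j^*\subset L^*$. Let $\sigma_j^t$ be the pull-back by the map that multiplies $W_j$ by $t\in[0,1]$, both in $\Sigma$ and in $L$. Put $P_j=\sigma^0_j$ and $\mathcal L_j=\frac{d}{dt}|_{t=1}\sigma_j^t$. For $j>n$, let $d_j$ be exterior multiplication by the coordinate of $\R^s$ dual to $y_j$, and let $\mathcal L_j$ be the identity. By Cartan's formula,
$$
\ii_jd_k+d_k\ii_j=\delta_{jk}\mathcal L_j\qquad\mbox{for all }j,k.
$$
The operators $\sigma^t_j$ commute with each other and with all $\ii_k$ and $d_k$. For $j\le n$, the operator $\mathcal L_j$ is invertible on $\ker P_j$, with inverse $\int_0^1\sigma^t_j\,dt/t$. The integrand is smooth because $\sigma_j^t\omega$ vanishes at $t=0$ for $\omega\in\ker P_j$.

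The commuting projections $P_j$ give a decomposition $\mathcal F=\bigoplus_I\mathcal F_I$ over the subsets $I\subset\{1,\dots,n\}$, where $\mathcal F_I$ is the image of $\prod_{j\in I}(1-P_j)\prod_{j\notin I}P_j$. All the operators above preserve it. So it suffices to solve the equation for the components $\omega^I_\xi$, with $I$ fixed.

Let $\hat I=I\cup\{n+1,\dots,n+s\}$. On $\mathcal F_I$ we have $\ii_j=0$ for $j\notin\hat I$. The operators $b_k=d_k\mathcal L_k^{-1}$, $k\in\hat I$, satisfy $\ii_jb_k+b_k\ii_j=\delta_{jk}$ on $\mathcal F_I$.

Let $\fa_I=\bigcap_{j\in\hat I}\ker\lambda_j$. If $\xi\in\fa_I$, then $Y_\xi$ vanishes on the set where $z_j=0$ for all $j\in\{1,\dots,n\}\setminus I$. By hypothesis so does $\omega_\xi$, and hence $\omega^I_\xi=0$. Since also $\ii_{Y_\xi}=0$ on $\mathcal F_I$, the equation holds trivially for $\xi\in\fa_I$.

Choose $j_1,\dots,j_e\in\hat I$ such that the $\lambda_{j_\mu}$ form a basis of the annihilator of $\fa_I$. Choose $\xi_1,\dots,\xi_e\in\fa$ with $\lambda_{j_\mu}(\xi_\nu)=\delta_{\mu\nu}$; they span a complement of $\fa_I$. Put $\iota_\mu=\ii_{Y_{\xi_\mu}}$ and $\omega_\mu=\omega^I_{\xi_\mu}$. Then
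$$
\iota_\mu b_{j_\nu}+b_{j_\nu}\iota_\mu=\delta_{\mu\nu},\qquad \iota_\mu\omega_\nu+\iota_\nu\omega_\mu=0,
$$
and we must solve $\iota_\mu\Lambda=\omega_\mu$ for $\mu=1,\dots,e$.

The second family of relations persists if each $\omega_\mu$ is replaced by $\omega_\mu-\iota_\mu\Lambda'$, for any $\Lambda'\in\mathcal F_I$. Assume inductively that $\omega_\mu=0$ for $\mu<\nu$, and take $\Lambda'=b_{j_\nu}\omega_\nu$. Then $\iota_\nu\Lambda'=\omega_\nu$. For $\mu<\nu$ we have $\iota_\mu\Lambda'=-b_{j_\nu}\iota_\mu\omega_\nu=b_{j_\nu}\iota_\nu\omega_\mu=0$. After the replacement, $\omega_\mu=0$ for all $\mu\le\nu$. The sum of the $e$ forms $\Lambda'$ so obtained is the solution.
\end{proof}

For a slice $\Sigma$ at $q$ and $\xi\in\g_q$, we denote by $\Sigma^\xi$ the zero set of $\xi_Q$ in $\Sigma$.

\begin{proposition}\label{P:Extension}
Let $\ee\to Q$ be a $G$-vector bundle with equivariant bundle maps $\sigma:\ee\to\g_S$ and $E:\ee\to\bigwedge^2D^*$. Write $Z_e=\sigma(e)_Q\in D$. Suppose that:
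\begin{enumerate}
\item[$(i)$] $\ii_{Z_e}E_e=0$ for all $e\in\ee$, and $E_e=0$ whenever $Z_e=0$;
\item[$(ii)$] for each $q$, the elements of $\sigma(\ee_q)\cap\g_q$ commute;
\item[$(iii)$] for each $q$, there are a slice $\Sigma$ at $q$ and a linear map $e\mapsto\hat e$ from $\ee_q$ to $\Gamma(\ee|_\Sigma)$, with $\hat e(q)=e$, such that $Z_{\hat e}$ vanishes on $\Sigma^{\sigma(e)}$ whenever $\sigma(e)\in\g_q$.
\end{enumerate}
Then there is a smooth invariant 3-form $\Lambda$ on $Q$ with $\ii_{Z_e}\Lambda=E_e$ for all $e\in\ee$.
\end{proposition}

\begin{proof}
The equation for $\Lambda$ is pointwise, affine and $G$-invariant. A solution along a slice at $q$ can therefore be averaged over $G_q$ and extended to an invariant solution on $G\times_{G_q}\Sigma$. Such solutions can be glued by an invariant partition of unity. So it suffices to solve the equation along $\Sigma$ near $q$, where the sections $\hat e$ trivialize $\ee$.

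Let $\ft=\{e\in\ee_q:\sigma(e)\in\g_q\}$. By $(ii)$ we can write $V_q^\perp=W_0\oplus W_1\oplus\dots\oplus W_n$, with $W_1,\dots,W_n$ planes, so that for $e\in\ft$ the element $\sigma(e)$ acts as zero on $W_0$ and as $\lambda_j(e)\rot$ on $W_j$. Here $\rot$ is a rotation by $\pi/2$ and $0\ne\lambda_j\in\ft^*$. We shrink $\Sigma$ to a product of balls over which $D$ is trivial.

For $e\in\ft$, the zero set of $\sum_j\lambda_j(e)z_j$ is $\Sigma^{\sigma(e)}$. By $(iii)$, we can apply Lemma \ref{L:Division} with $p=0$ to each component of $Z_{\hat e}$. We obtain linear maps $\Phi(z):W_1\oplus\dots\oplus W_n\to D_z$, smooth in $z$, with
$$
Z_{\hat e}(z)=\Phi(z)\sum_{j=1}^n\lambda_j(e)z_j\qquad\mbox{for }e\in\ft .
$$
Differentiate this at $z=0$ along $u\in W_j$, for some $e$ with $\lambda_j(e)\ne0$. By \eqref{E:dZ} we get $\Phi(0)u\equiv\rot u$ modulo $V_q$. Hence $\Phi(0)$ is injective, and its image meets $V_q$ only in zero.

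Let $c_1,\dots,c_s$ be a basis of a complement of $\ft$ in $\ee_q$. The vectors $Z_{c_i}$ are independent and lie in $V_q$. After shrinking $\Sigma$, we can therefore complete $\Phi$ and $Z_{\hat c_1},\dots,Z_{\hat c_s}$ to a trivialization $D|_\Sigma\simeq\Sigma\times L$, with $L$ as in Lemma \ref{L:Division}.

Extend $\lambda_1,\dots,\lambda_n$ by zero on the $c_i$, and let $\lambda_{n+i}(e)$ be the coefficient of $c_i$ in $e$. In our trivialization, $Z_{\hat e}=Y_e$ for all $e\in\ee_q$. By $(i)$, Lemma \ref{L:Division} with $p=2$ applies to $\omega_e=E_{\hat e}$, and it gives the solution.
\end{proof}

\subsection{Gauge symmetries at points with isotropy}

\begin{lemma}\label{L:Pointwise}
Let $\eta$ be an equivariant gauge symmetry defined near $q$, and let $Z=\eta_Q$.
\begin{enumerate}
\item[$(i)$] We have $\ii_ZE_\eta=0$ and $[\g_q,\eta(q)]=0$.
\item[$(ii)$] If $\xi=\eta(q)\in\g_q$, then at $q$
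$$
\begin{array}{ll}
dZ(u)=0\ \mbox{ for }u\in V_q, & \qquad E_\eta(u,\cdot)=-\kappa(\xi\cdot u,\cdot)\ \mbox{ for }u\in S_q,\\[2pt]
dZ(u)=\xi\cdot u\ \mbox{ for }u\in H_q, & \qquad E_\eta(u,\cdot)=0\ \mbox{ for }u\in H_q .
\end{array}
$$
In particular, $E_\eta(q)=0$ if $\xi$ acts trivially on $S_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item $(i)$ and the first line of $(ii)$ follow from $d\eta(\zeta_Q)=[\zeta,\eta]$ and \eqref{E:dZ}.

For $u\in D_q$ set $Tu=(d\eta(u))_Q(q)=dZ(u)-\xi\cdot u$. Since $Z$ is a section of $D$ that vanishes at $q$, its derivative takes values in $D_q$. Hence $Tu\in D_q\cap V_q=S_q$. By Lemma \ref{L:E}, $T$ is a skew-symmetric endomorphism of $D_q$, so it vanishes on the orthogonal complement of its image. In particular $T$ vanishes on $H_q$, which gives the second line.
\end{proof}

The following rigidity property is needed only for Theorem \ref{T:Partial}.

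\begin{lemma}\label{L:Killing}
Assume that $D+V=TQ$. Let $\eta$ be a global equivariant gauge symmetry with $\xi=\eta(q)\in\g_q$. Then $Z=\eta_Q$ vanishes on the component $Q'$ through $q$ of the zero set of $\xi_Q$.
\end{lemma}

\begin{proof}
Choose bundle maps $\Pi:TQ\to D$ and $\zeta:TQ\to\g$ with $u=\Pi u+\zeta(u)_Q$ and $\Pi|_D=\mathrm{id}$. Define a 1-form by $\theta(u)=\kappa(Z,\Pi u)$, and let $\nabla^\kappa$ be the Levi-Civita connection.

The generators of the action are Killing fields, so $\kappa(\nabla^\kappa_wZ,w)=E_\eta(w,w)=0$ for $w\in D$. Since $Z$ is invariant, $\nabla^\kappa_{\chi_Q}Z=\nabla^\kappa_Z\chi_Q$ for $\chi\in\g$. Therefore, with $\chi=\zeta(u)$,
\begin{equation}\label{E:Killing}
(\nabla^\kappa_u\theta)(u)=\kappa(\nabla^\kappa_Z\chi_Q,\Pi u)+\kappa(Z,(\nabla^\kappa_u\Pi)u).
\end{equation}
The right-hand side is a smooth tensor, quadratic in $u$ and linear in $Z$.

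The set $Q'$ is a component of the fixed set of the torus $\overline{\exp\R\xi}\subset G_q$. So it is a totally geodesic submanifold, and $D'=D\cap TQ'$ is a vector bundle over it. Along $Q'$, the invariant field $Z$ takes values in $D'$. Let $\theta'$ be the pull-back of $\theta$ to $Q'$. Then $Z|_{Q'}$ is the metric dual of $\theta'|_{D'}$.

Hence \eqref{E:Killing} takes the form $(\nabla^\kappa_u\theta')(u)=\theta'(b(u,u))$, for a smooth symmetric $TQ'$-valued tensor $b$ on $Q'$. In other words, $\hat\nabla\theta'$ is skew-symmetric for the torsion-free connection $\hat\nabla=\nabla^\kappa+b$.

We now apply the classical prolongation of Killing's equation. The tensor $\hat\nabla_i\hat\nabla_j\theta'_k$ is skew in $j,k$, so it is determined by its skew part in $i,j$. That part is the curvature of $\hat\nabla$ applied to $\theta'$. Thus the pair $(\theta',\hat\nabla\theta')$ satisfies a homogeneous linear differential equation along every curve in $Q'$.

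The splitting $T_qQ=H_q\oplus V_q$ is preserved by $\xi$, and $T_qQ'$ is the kernel of $\xi$. So Lemma \ref{L:Pointwise}$(ii)$ shows that $dZ$ vanishes on $T_qQ'$. Hence $(\theta',\hat\nabla\theta')$ vanishes at $q$, and therefore on $Q'$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T:Partial}]
Assume $(ii)$. We apply Proposition \ref{P:Extension} to $\ee=Q\times\fa$, with the trivial action on $\fa$, $\sigma(q,\eta)=\eta(q)$ and $E_{(q,\eta)}=E_\eta(q)$. Its first two hypotheses follow from Lemma \ref{L:Pointwise}. The third holds for the constant sections, by Lemma \ref{L:Killing}. Then Lemma \ref{L:E} gives $(i)$ with $B=B^\Lambda$.

Assume $(i)$, and let $\xi=\eta(q)\in\g_q$. Let $m\in\M$ have velocity $v\in S_q$. Since $\eta_Q(q)=0$, we have $dJ_\eta(m)=\kappa(v,d(\eta_Q)\circ T\tau)$. This is zero, because $d(\eta_Q)$ takes values in $H_q$ by Lemma \ref{L:Pointwise}$(ii)$. Hence $\xi_\M(m)=X^B_{J_\eta}(m)=0$, that is, $\xi\cdot v=0$. This proves $(ii)$.

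Clearly $(i)$ implies $(iii)$. If $(iii)$ holds, then over $Q_\reg$ the field $X^B_{J_\eta}-\eta_\M$ is tangent to the orbits and projects to zero on $Q$. So it vanishes over $Q_\reg$, and everywhere by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
$(i)$ If two local equivariant gauge symmetries agree at $q$, Lemma \ref{L:Pointwise}$(ii)$ applied to their difference shows that their forms $E_\eta$ agree at $q$. By (A), there is thus a smooth bundle map $E:\g_S\to\bigwedge^2D^*$ with $E_{\eta(q)}=E_\eta(q)$ for every such $\eta$. It is equivariant, because $G$ permutes the local equivariant gauge symmetries.

We apply Proposition \ref{P:Extension} with $\ee=\g_S$ and $\sigma=\mathrm{id}$. By (A) and Lemma \ref{L:Pointwise}$(i)$ we have $[\g_q,(\g_S)_q]=0$. So $\g_q$ is abelian and acts trivially on $S_q$. Together with Lemma \ref{L:Pointwise}, this gives the first two hypotheses.

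For the third, fix a complement $\fm$ of $(\g_S)_q$ in $\g$. For $\xi\in(\g_S)_q$ and $z$ near $q$, let $\hat\xi(z)$ be the unique element of $(\g_S)_z\cap(\xi+\fm)$. If $\xi\in\g_q$ and $z\in\Sigma^\xi$, then $\xi\in\g_z\subset(\g_S)_z$. Hence $\hat\xi(z)=\xi$, whose generator vanishes at $z$. Now Proposition \ref{P:Extension} and Lemma \ref{L:E} prove $(i)$.

\medskip
$(ii)$ We work along $\M_m$, with the notation of Section \ref{S:Red}. Let $J=(J_{\eta_1},\dots,J_{\eta_l})$ for a local frame as in (A), and let $\cS=\cC\cap\V$. The space $\cS$ is spanned by the vectors $(\eta_i)_\M=X^B_{J_{\eta_i}}$. So its orthogonal in $\cC$ with respect to $\Omega+B$ is $\cC\cap\ker dJ$. This orthogonal is also the image of $\V^\circ$ under the bivector of $\{\cdot,\cdot\}_B$.

Since $G_m$ is compact, taking fixed parts commutes with equivariant images and with sums. Therefore the hamiltonian vector fields of invariant functions span
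$$
\mathcal U=(\cC\cap\ker dJ)^{G_m}.
$$
As $\V\subset\ker dJ$, the preimage in $T\M_m$ of the characteristic distribution of $\pi^B_\red$ is
\begin{equation}\label{E:char}
\mathcal U+\V^{G_m}=(\cC+\V)\cap\ker dJ\cap T\M_m .
\end{equation}

Along $\M_m$, both $\cC$ and $\cS\simeq\tau^*\g_S/\g_m$ are $G_m$-vector bundles, so their fixed parts have constant rank. We have $\rank\mathcal U=\rank\cC^{G_m}-\rank\cS^{G_m}$ and $\mathcal U\cap\V=\cS^{G_m}$. Thus $\pi^B_\red$ has the constant rank
$$
\rank\cC^{G_m}-2\rank\cS^{G_m}
$$
on the stratum. Over $Q_\reg$ this number is $2r$.

By (B), the distribution $\cC+\V=(T\tau)^{-1}(D+V)$ is involutive. Then \eqref{E:char} is involutive, and so is the characteristic distribution. If $D+V=TQ$, then \eqref{E:char} is the kernel of $d(J|_{\M_m})$, which gives the description of the leaves.

Finally we argue as in \cite{BGN}. The leaves carry nondegenerate 2-forms, which extend to a 2-form $\omega$ on the stratum by a choice of complement. The Jacobiator can be computed leaf by leaf, so $\pi^B_\red$ is twisted by $\pm d\omega$.

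\medskip
$(iii)$ Sufficiency has just been proved. Conversely, let $B$ be as in the statement. Its linear part $\Lambda$ is smooth on $Q$. By Theorem \ref{T:Free}, $D+V$ is involutive on $Q_\reg$, and (B) follows by density. Corollary \ref{C:minimal} gives a flat connection $\nabla$ over $Q_\reg/G$. We prove (A) by extending it across the singular orbits, in three steps.

{\it Step 1: every $\g_q$ is abelian.} Equivariant sections satisfy $[\eta_Q,\eta'_Q]=[\eta,\eta']_Q$, where the bracket on the right is taken pointwise in $\g$. So the identity $[k,k']_\Lambda=0$ says that
\begin{equation}\label{E:abelian}
\kappa([\zeta,\zeta']_Q,w)=-\Lambda(\zeta_Q,\zeta'_Q,w)\qquad\mbox{for }\zeta,\zeta'\in(\g_S)_x,\ w\in D_x .
\end{equation}
This holds for $x\in Q_\reg$, hence for all $x$. Taking $x=q$ and $\zeta\in\g_q$, we see that $\g_q$ acts trivially on $S_q$.

Let $\xi,\xi'\in\g_q$, and extend them to local sections $\eta,\eta'$ of $\g_S$. At $q$, the derivative $d(\eta_Q)$ takes values in $D_q$. So \eqref{E:dZ} gives
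\begin{equation}\label{E:two}
\xi\cdot T_qQ\subset D_q+V_q\qquad\mbox{and}\qquad d\eta(D_q)\subset(\g_S)_q,
\end{equation}
and likewise for $\xi'$ and $\eta'$.

Insert $\eta,\eta'$ in \eqref{E:abelian}. The right-hand side vanishes to second order at $q$. The vector field $[\eta,\eta']_Q$ vanishes at $q$, and its derivative along $u\in D_q$ is
$$
[\xi,\xi']\cdot u+\big([d\eta(u),\xi']+[\xi,d\eta'(u)]\big)_Q(q).
$$
The second term is zero, by \eqref{E:two} and the triviality of the action on $S_q$. Hence $[\xi,\xi']\cdot u\in D_q$ is orthogonal to $D_q$, so $\chi=[\xi,\xi']$ annihilates $D_q$. By \eqref{E:two} applied to $\chi$, we get $\chi\cdot(\chi\cdot T_qQ)\subset V_q$. Being skew-symmetric, $\chi$ then acts trivially on $V_q^\perp$. The slice meets $Q_\reg$, so $\chi=0$.

{\it Step 2: if a smooth local vector field $Y$ equals $\zeta_Q$ on $Q_\reg$, then the $\g$-valued function $\zeta$ extends smoothly.} Let $\fm$ be a complement of $\g_q$ in $\g$. Near $q$ we use the coordinates $(\mu,z)\in\fm\times\Sigma$, $x=\exp(\mu)z$. Write $\mathrm{Ad}_{\exp(-\mu)}\zeta(x)=\zeta'+\zeta''$ with $\zeta'\in\fm$ and $\zeta''\in\g_q$. The translate of $Y(x)$ by $\exp(-\mu)$ is $\zeta'_Q(z)+\zeta''\cdot z$. Since $TQ|_\Sigma=\fm_Q\oplus T\Sigma$, both $\zeta'$ and $\zeta''\cdot z$ extend smoothly.

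By Step 1, $V_q^\perp$ splits into a fixed part and weight planes $W_j$ for $\g_q$. The weights $\lambda_j$ span $\g_q^*$, because the slice meets $Q_\reg$. Let $(s,t)$ be orthonormal coordinates on $W_j$ and let $f=\lambda_j(\zeta'')$. Then $sf$ and $tf$ extend to smooth functions $f_1$ and $f_2$, with $tf_1=sf_2$. So $f_1$ vanishes on $\{s=0\}$, and $f=f_1/s$ extends smoothly. Thus $\zeta''$ extends smoothly.

{\it Step 3: extension of the connection.} Over $Q_\reg$, the bundle $\g_S$ is the pull-back of $K$. So $\nabla$ pulls back to a flat connection $\tilde\nabla$ on $\g_S$ along $D+V$. For a section $\eta$ of $\g_S$, $X\in\Gamma(D)$, $w\in D$ and $\chi\in\g$, we claim that on $Q_\reg$
\begin{equation}\label{E:conn}
\kappa\big((\tilde\nabla_X\eta)_Q,w\big)=E_\eta(X,w)-\Lambda(\eta_Q,X,w),\qquad \tilde\nabla_{\chi_Q}\eta=d\eta(\chi_Q)-[\chi,\eta].
\end{equation}
In each formula both sides obey the same Leibniz rule in $\eta$, and the first is tensorial in $X$. So we may take $\eta$ equivariant and $X$ invariant. Then both sides of the second formula vanish. The right-hand side of the first is $\kappa([X,\eta_Q]_\Lambda,w)$, so the first formula follows from Corollary \ref{C:minimal}.

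The right-hand sides of \eqref{E:conn} are smooth on $Q$. By Step 2, $\tilde\nabla_X\eta$ extends to a smooth section of $\g_S$. Since $D+V$ has constant rank, its sections are smooth combinations of sections of $D$ and generators $\chi_Q$. Hence $\tilde\nabla$ extends to a smooth connection along $D+V$ on all of $Q$, which is flat by continuity.

In a foliated chart for $D+V$, choose a frame of $\g_S$ along a transversal and transport it along the plaques. This gives a parallel frame. By \eqref{E:conn}, each of its elements $\eta$ is equivariant, and $E_\eta=\ii_{\eta_Q}\Lambda$ is skew-symmetric. By Lemma \ref{L:E}, (A) holds.
\end{proof}

\begin{corollary}\label{C:Poisson}
Suppose that $Q_\reg$ is dense, $r=1$ and \textup{(A)} holds. Then, for $B$ as in Theorem \ref{T:Main}$(i)$, the bracket $\{\cdot,\cdot\}^B_\red$ is Poisson on the whole of $\M/G$.
\end{corollary}

\begin{proof}
Over $Q_\reg$ the bundle $F$ has rank one, so (B) holds by density. A twisted Poisson structure of rank two is Poisson. So the Jacobiator of three invariant functions vanishes over $Q_\reg$, and hence everywhere.
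\end{proof}

\section{Examples}\label{S:Examples}

\subsection{Rolling bodies revisited}

Consider a solid of revolution rolling on a plane, or a homogeneous ball rolling inside a convex surface of revolution. In both cases $\rank(D)=3$, the set $Q_\reg$ is dense but is not all of $Q$, and $\g_S$ has a frame of two equivariant gauge symmetries \cite[Secs.~4.3 and 5]{BY}. Corollary \ref{C:Poisson} gives a smooth gauge transformation on $\M$ and a Poisson bracket on the singular space $\M/G$. In \cite{Bal17,GNM,BY} these facts were obtained by computing $B$ explicitly.

Now consider an arbitrary smooth strictly convex body rolling on a plane, with $G=SE(2)$. The action is free, the dimension assumption holds, $N=S^2$, and $K$ has rank one. So $\gamma=0$, every Lie bracket on $K$ is zero, and $\nabla$ and $\nabla-d\varphi$ have the same curvature. Since $S^2$ is simply connected, Theorem \ref{T:Free} and \eqref{E:mom} show that some dynamical gauge transformation yields a twisted Poisson bracket {\it if and only if} the body has a nonzero invariant gauge momentum. Without such an integral, no dynamical gauge transformation yields a conformally Poisson bracket either.

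\subsection{A gauge momentum that is never a Casimir}

Let $Q=\R^2\times\R^2\times\R^3$, with points $(c,z,x)$, the Euclidean metric and the constraint $\dot x_3=x_2\dot x_1$. This describes two particles in the plane, with centre of mass $c$ and relative position $z$, together with a nonholonomic particle. The group $G=SE(2)\times\R$ acts by $(c,z)\mapsto(Rc+b,Rz)$ and by translations of $x_3$. The action is proper, it is free for $z\ne0$, and the dimension assumption holds.

Let $\eta(c,z,x)$ be the infinitesimal rotation about the point $c$. It is an equivariant gauge symmetry, with momentum $J_\eta=z_1\dot z_2-z_2\dot z_1$. At a point $q$ with $z=0$, the element $\eta(q)$ lies in $\g_q$ and rotates the plane $S_q$ of translations of $c$.

By Theorem \ref{T:Partial}, no dynamical gauge transformation on $\M$ makes $J_\eta$ a Casimir. In particular, the 3-form of \cite{GNM} has no smooth extension to $Q$.

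\subsection{A system with non-abelian isotropy}

The last example shows that equivariance cannot be dropped from condition (A), and that Theorem \ref{T:Free}$(i)$ does not extend across singular orbits.

\begin{proposition}
There is a nonholonomic system with a proper symmetry, with $D+V=TQ$ and $Q_\reg$ dense, such that:
\begin{enumerate}
\item[$(i)$] $\g_S$ has a global frame of (non-equivariant) gauge symmetries;
\item[$(ii)$] over $Q_\reg$, the momentum equation has Euler--Poincar\'e form;
\item[$(iii)$] no dynamical gauge transformation that is smooth on $\M$ gives a twisted Poisson bracket over $Q_\reg/G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=\HH^2$, regarded as a real Euclidean space, with $Sp(1)$ acting by left multiplication. Let $e_1,e_2,e_3$ be the imaginary units. On $W$ we consider the vector fields $Z_a=e_az$ and the 1-forms $\theta_a=\langle e_az,dz\rangle$.

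We take $Q=W\times\bigwedge^2W$ and $G=Sp(1)\ltimes\bigwedge^2W$, acting by $(g,b)(z,y)=(gz,gy+b)$. The action is proper, and $Q_\reg=\{z\ne0\}$. Define $T_z:W\to\bigwedge^2W$ by
$$
-2\langle T_zw,x\wedge x'\rangle=\sum_{b=1}^3\langle e_bz,w\rangle\langle e_bx,x'\rangle-\langle z,x\rangle\langle w,x'\rangle+\langle z,x'\rangle\langle w,x\rangle .
$$
Let the potential be zero and set
$$
\epsilon=dy-z\wedge dz,\qquad D=\ker\epsilon,\qquad\kappa=|dz+T_z^*\epsilon|^2+|\epsilon|^2 .
$$
These data are $G$-invariant, and $D+V=TQ$. We identify each fibre of $D$ isometrically with $W$. For $b\in\bigwedge^2W$ and $w\in D$ we have $\kappa((0,b),w)=\langle b,T_zw\rangle$.

$(i)$ The sections $\eta_a=(e_a,\,z\wedge e_az-e_a\cdot y)$ form a frame of $\g_S$, with generators $Z_a$. For $u\in D$ we have $d\eta_a(u)=(0,-2\,e_az\wedge u)$. Using $e_1^2=-1$, $e_2e_1=-e_3$ and $e_3e_1=e_2$, we get
$$
E_{\eta_1}(u,w)=\sum_b\theta_b(w)\langle e_be_1z,u\rangle+\langle z,u\rangle\theta_1(w)=(\theta_2\wedge\theta_3)(u,w),
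$$
and cyclically. So the $\eta_a$ are gauge symmetries.

$(ii)$ On $Q_\reg$, the invariant 3-form
$$
\Lambda_0=|z|^{-2}\,\theta_1\wedge\theta_2\wedge\theta_3
$$
satisfies $\ii_{Z_a}\Lambda_0=E_{\eta_a}$. The sections of $K$ are the fields $k_f=f^aZ_a$, with $f:W\setminus\{0\}\to\mathrm{Im}\,\HH$ equivariant. For $X\in\Gamma(A)$ we have
$$
\kappa([X,k_f]_{\Lambda_0},w)=E_{f^a\eta_a}(X,w)-\Lambda_0(k_f,X,w)=\kappa(k_{X(f)},w).
$$
So $\Lambda_0$ is adapted, and $[X,k_f]_{\Lambda_0}=k_{X(f)}$ is the Lie bracket of $X$ and $k_f$ as vector fields on $W$. By Lemma \ref{L:adapted}, $\alpha=0$, and the Lie bracket of invariant vector fields on $W\setminus\{0\}$ has the form \eqref{E:ext} with $\nabla'=\nabla$. It provides a Lie structure, with $[k_f,k_{f'}]_K=2k_{f\times f'}$.

$(iii)$ Suppose that such a gauge transformation exists. Its linear part $\Lambda$ is a smooth $Sp(1)$-invariant 3-form on $W$. By the proof of Theorem \ref{T:Free}$(i)$, $\Lambda$ is adapted on $W\setminus\{0\}$, and the bracket $[\cdot,\cdot]_\Lambda$ on $K$ is parallel. By Lemma \ref{L:adapted},
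$$
\Lambda=\Lambda_0+c\,|z|^{-4}\,\theta_1\wedge\theta_2\wedge\theta_3+\Lambda_H,
$$
where $c$ is an invariant function and $\ii_{Z_a}\Lambda_H=0$ for all $a$.

Then $[k_f,k_{f'}]_\Lambda=(2+c)k_{f\times f'}$, and (L2) forces $c$ to be constant. Since $\Lambda$ is smooth, $\Lambda(Z_1,Z_2,Z_3)=|z|^4+c|z|^2$ is $O(|z|^3)$ at the origin. Thus $c=0$.

The group $Sp(2)$ acts on $W$ by right multiplication. It commutes with $Sp(1)$ and preserves $Z_a$ and $\theta_a$. Averaging over it, we get a smooth 3-form $\Lambda_0+\bar\Lambda_H$ on $W$, where $\bar\Lambda_H$ is invariant under $Sp(1)\times Sp(2)$ and $\ii_{Z_a}\bar\Lambda_H=0$.

At $z=(s,0)$ with $s>0$, the orthogonal complement of the $Z_a$ is $\R\oplus\HH$. The stabilizer of $z$ fixes $\R$ and acts on $\HH$ as $SO(4)$. This representation has no nonzero invariant 3-form. As $Sp(2)$ is transitive on spheres, $\bar\Lambda_H=0$.

So $\Lambda_0$ extends smoothly to the origin. However, at $z=(s,t)$ with $s,t$ real, its value on the constant vectors $(e_1,0),(e_2,0),(e_3,0)$ is $s^3/(s^2+t^2)$. This function is not differentiable at the origin, a contradiction.
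\end{proof}

\end{document}
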